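\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spn}{Span}
\DeclareMathOperator{\Exc}{Ex.C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Very Unexpected Hypersurfaces and Splitting Types]{Very Unexpected Hypersurfaces and Splitting Types:\\ A Short Proof of Trok's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

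\begin{abstract}
Trok showed that the degrees in which a finite set $Z\subseteq\PP^n$ admits very unexpected hypersurfaces, with respect to a generic subspace of codimension $2$, are determined by the splitting type of the dual hyperplane arrangement and by a covering problem for $Z$. We give a short, self-contained proof in every characteristic. One elementary lemma replaces both theorems of Edmonds on which the original argument rests: it solves the covering problem, and it gives Segre's regularity bound for reduced points by induction on the degree. We also recover Trok's criterion for evenly distributed sets, including those invariant under an irreducible reflection group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The number of conditions that a finite set imposes on a linear system is often predicted by counting constants, and one would like to know when the prediction is wrong. Let $R$ be the coordinate ring of $\PP^n$ and let $Q$ be a generic linear subspace of codimension $2$. The forms of degree $d$ vanishing to order $d-1$ along $Q$ make up a space of dimension $nd+1$. A finite set $Z$ admits \emph{unexpected hypersurfaces} in degree $d$ if it imposes fewer than $\min\{nd+1,\dim[R/I(Z)]_d\}$ conditions on this space.

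For $n=2$ this notion is due to Cook, Harbourne, Migliore and Nagel \cite{CHMN}, following \cite{DIV} and \cite{FV}; see \cite{HMN} for a survey. Their answer is in terms of the splitting type $(a_1,a_2)$ of the derivation module $D_0(\cA_Z)$ of the dual line arrangement. If some line contains more than $a_1+1$ points of $Z$, there are no unexpected curves. Otherwise they occur exactly when $a_1<d<a_2$.

In higher dimensions the count can fail merely because many points of $Z$ lie in a proper subspace. Trok \cite{Trok} discounted such failures by introducing \emph{very unexpected} hypersurfaces (Definition \ref{def:very}). For an integer $d\geq0$ he corrected the expected number of conditions to
\[
\Exc(Z,d)=\min\Big\{\sum_{i=1}^s(d\dim H_i+1)\ \Big|\ Z\subseteq H_1\cup\dots\cup H_s\Big\},
\]
where the $H_i$ range over nonempty linear subspaces. His main result is the following.

\begin{theorem}[{\cite[Theorems 5.21 and 5.27]{Trok}}]\label{thm:main}
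Let $Z\subseteq\PP^n$ be a nonempty finite set, and let $(a_1,\dots,a_n)$ be the splitting type of $D_0(\cA_Z)$. For every integer $d\geq0$,
\[
\sum_{i=1}^n\max\{0,d-a_i\}\ \geq\ nd+1-\Exc(Z,d).
\]
The set $Z$ admits very unexpected hypersurfaces in degree $d$ exactly when this inequality is strict.
\end{theorem}

The statement in \cite{Trok} is printed with $\leq$. This is a misprint: the proof there derives $\geq$, and $\leq$ fails in Example \ref{ex:B3}. For evenly distributed sets the criterion takes the same form as in the plane.

\begin{theorem}[{\cite[Theorem 5.31]{Trok}}]\label{thm:even}
With $Z$ and $a_1\leq\dots\leq a_n$ as above, assume that
\begin{equation}\label{eq:even}
\frac{|Z\cap H|-1}{\dim H}\leq\frac{|Z|-1}{n}
\end{equation}
for every linear subspace $H$ of positive dimension. For each integer $d$, these conditions are equivalent:
\begin{enumerate}[(a)]
\item $Z$ admits very unexpected hypersurfaces in degree $d$;
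\item $Z$ admits unexpected hypersurfaces in degree $d$;
\item $a_1<d<a_n$.
\end{enumerate}
\end{theorem}

The proof in \cite{Trok} develops a duality over the Pl\"ucker algebra and analyzes base loci as $Q$ varies. It then calls on two outside results. One is Edmonds' rank formula for the matroid induced by a submodular function \cite{Ed70}. The other is Segre's regularity bound for reduced points, which Nagel and Trok \cite[Section 4]{NT} deduced from the matroid partition theorem \cite{Ed65}. Some of these steps have since been approached differently. Li and Liu \cite[Corollary 2.2]{LL} derive the Segre bound in characteristic $0$ from a Kneser theorem for products of codes, and it can also be deduced from the splitting theorem of Lovitz and Petrov \cite{LP}. Malara \cite{Mal} computes the dimensions of the linear systems, also for fat points, from a bundle constructed by blowing up $Q$.

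Our proof uses none of these results. Beyond linear algebra it needs only standard facts about sheaves on $\PP^1$ and power series at a smooth point. We keep Trok's plan of testing the definition on a largest subset of $Z$ satisfying Segre's inequalities. The main simplification is that one lemma on such subsets does all the combinatorial work. In degree $d$ it computes $\Exc(Z,d)$, and in degree $d-1$ it proves the Segre bound. The base locus analysis is replaced by a comparison of leading terms, and the duality by the rank of one map.

Section \ref{sec:notation} fixes notation. Section \ref{sec:duality} expresses the number of conditions through the splitting type. Section \ref{sec:sparse} contains the combinatorial lemma and the Segre bound. In Section \ref{sec:unexpected} we prove both theorems and verify \eqref{eq:even} for reflection groups. The results special to $\PP^2$ in the later sections of \cite{Trok} are not treated here.

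\section{Notation and Conventions}\label{sec:notation}

The field $\KK$ is algebraically closed, of any characteristic. We write $\PP^n=\PP(V)$ with $n\geq2$, and $R=\Sym(V^*)$. Each point $P$ is given a fixed representative in $V$, so that $f(P)\in\KK$ is defined for $f\in R$. Linear subspaces are nonempty, their dimensions are projective, and $H+H'$ is the span of $H\cup H'$. The set $Z$ is always finite and nonempty. Unless we say otherwise, $d\geq1$.

Write $I(Q)=(x,y)$ with $x,y\in R_1$, and put
\[
U=[I(Q)^{d-1}]_d=\sum_{j=0}^{d-1}x^{d-1-j}y^jR_1 .
\]
For a closed set $X\subseteq\PP^n$, defined over $\KK$, let
\[
h_d(X)=\dim[R/I(X)]_d,\qquad r_d(X)=\dim U/(U\cap I(X))\quad\text{for generic }Q.
\]
These are the numbers of conditions that $X$ imposes on $R_d$ and on $U$. The second is the rank of the map
\[
R_1^{\oplus d}\longrightarrow[R/I(X)]_d,\qquad(\ell_0,\dots,\ell_{d-1})\longmapsto\sum_jx^{d-1-j}y^j\ell_j,
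\]
whose matrix is polynomial in the coefficients of $x$ and $y$. Hence $r_d(X)$ is the \emph{largest} rank attained by a pair $x,y\in R_1$, and a general pair attains it.

For finite $X$, the numbers $h_d(X)$ and $r_d(X)$ are the ranks of the functionals $f\mapsto f(P)$, $P\in X$, on $R_d$ and on $U$. In particular $r_d(X)\leq h_d(X)\leq|X|$.

\section{Derivations of Hyperplane Arrangements and Dual Points}\label{sec:duality}

The dual projective space $\PP(R_1)$ has coordinate ring $S=\Sym(V)$. A point $P\in\PP^n$ gives the linear form $\alpha_P\colon\ell\mapsto\ell(P)$ on $R_1$, which defines a hyperplane $P^\perp\subseteq\PP(R_1)$. The arrangement dual to $Z$ is $\cA_Z=\{P^\perp\mid P\in Z\}$. We identify the module of derivations of $S$ with $S\otimes R_1$, graded by $S$, so that $f\otimes\ell$ sends $\alpha_P$ to $\ell(P)f$. The Euler derivation $\theta_e$ has degree $1$ and fixes every linear form.

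\begin{defn}
Set
\[
D(\cA_Z)=\{\theta\in S\otimes R_1\mid\theta(\alpha_P)\in(\alpha_P)\text{ for all }P\in Z\},\qquad D_0(\cA_Z)=D(\cA_Z)/S\theta_e .
\]
The \emph{splitting type} of $D_0(\cA_Z)$ is the sequence $a_1\leq\dots\leq a_n$ for which the associated sheaf restricts to $\bigoplus_i\cO_L(-a_i)$ on a general line $L\subseteq\PP(R_1)$.
\end{defn}

The next formula goes back to \cite{FV} and \cite{CHMN} in the plane, and is \cite[Corollary 4.15]{Trok} in general. The substitution $\theta\mapsto F_\theta$ in the proof is Trok's, but we need only that it is onto.

\begin{prop}\label{prop:duality}
We have $a_1\geq0$, $\sum_ia_i=|Z|-1$, and
\[
r_d(Z)=nd+1-\sum_{i=1}^n\max\{0,d-a_i\}.
\]
\end{prop}

\begin{proof}
For any $P\in Z$, the map $\theta\mapsto\theta(\alpha_P)/\alpha_P$ sends $\theta_e$ to $1$, so $D(\cA_Z)\cong S(-1)\oplus D_0(\cA_Z)$. Take $x,y$ general, and let $L$ be the line parametrized by $(s:t)\mapsto tx-sy$. The sheaf of $D(\cA_Z)$ then restricts on $L$ to
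\[
\cE\cong\cO_L(-1)\oplus\bigoplus_i\cO_L(-a_i).
\]
The line $L$ meets $P^\perp$ at $q_P=(x(P):y(P))$, and these points are distinct for $P\in Z$.

By definition, the sheaf of $D(\cA_Z)$ is the kernel of the map $\cO\otimes R_1\to\bigoplus_{P\in Z}\cO_{P^\perp}$ given by $\theta\mapsto(\theta(\alpha_P))_P$. This map is onto near $L$, since no point of $L$ is on two of the hyperplanes. No $\alpha_P$ vanishes identically on $L$, so $\mathrm{Tor}_1(\cO_{P^\perp},\cO_L)=0$, and restriction gives an exact sequence
\[
0\longrightarrow\cE\longrightarrow\cO_L\otimes R_1\longrightarrow\bigoplus_{P\in Z}\cO_{q_P}\longrightarrow0 .
\]
The inclusion shows that $a_1\geq0$, and taking degrees gives $1+\sum_ia_i=|Z|$.

Now twist by $d-1$. A section of the middle term has the form $\theta=\sum_js^{d-1-j}t^j\otimes\ell_j$. Its image at $q_P$ is $F_\theta(P)$, where $F_\theta=\sum_jx^{d-1-j}y^j\ell_j$. As $\theta$ varies, $F_\theta$ runs through $U$. So the map on global sections has rank $r_d(Z)$, and
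\[
r_d(Z)=(n+1)d-\dim H^0(\cE(d-1))=(n+1)d-(d-1)-\sum_i\max\{0,d-a_i\}.\qedhere
\]
\end{proof}

\section{Sparse Sets of Points}\label{sec:sparse}

\begin{defn}
A finite set $B\subseteq\PP^n$ is \emph{$d$-sparse} if $|B\cap H|\leq d\dim H+1$ for every linear subspace $H$. A subspace for which equality holds is \emph{tight} for $B$.
\end{defn}

The following lemma is the usual uncrossing argument for submodular functions (compare \cite{Ed70} and the proof of \cite[Proposition 2.5]{NT}), carried out on linear subspaces.

\begin{lemma}\label{lem:tight}
Let $B$ be a $d$-sparse subset of $Z$ that is maximal under inclusion. Then $Z$ is covered by pairwise disjoint tight subspaces $H_1,\dots,H_s$. Moreover,
\[
|B|=\Exc(Z,d)\qquad\text{and}\qquad\sum_i\dim H_i\leq\dim\Spn Z.
\]
\end{lemma}

\begin{proof}
Each $P\in Z$ lies in a tight subspace. If $P\in B$, take $P$ itself. If $P\notin B$, take a subspace on which $B\cup\{P\}$ violates the bound.

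If two tight subspaces $H$ and $H'$ meet, then
\begin{align*}
|B\cap(H+H')|&\geq|B\cap H|+|B\cap H'|-|B\cap H\cap H'|\\
&\geq d\big(\dim H+\dim H'-\dim(H\cap H')\big)+1=d\dim(H+H')+1,
\end{align*}
so $H+H'$ is tight. The maximal tight subspaces are therefore pairwise disjoint, and they cover $Z$. Each contains a point of $B$, so there are finitely many, say $H_1,\dots,H_s$. Thus
\[
|B|=\sum_i(d\dim H_i+1).
\]
Any other cover $\{H'_j\}$ of $Z$ has $\sum_j(d\dim H'_j+1)\geq\sum_j|B\cap H'_j|\geq|B|$, so $|B|=\Exc(Z,d)$. Finally, $d\sum_i\dim H_i+1\leq|B|\leq d\dim\Spn Z+1$.
\end{proof}

Using the lemma one degree lower gives the Segre bound of \cite[Section 4]{NT}.

\begin{prop}\label{prop:segre}
If $W$ is $d$-sparse, then $h_d(W)=|W|$.
\end{prop}

\begin{proof}
We use induction on $d$. A $1$-sparse set is linearly independent, so let $d\geq2$. Suppose there is a nontrivial relation
\[
\sum_{P\in W}c_Pf(P)=0\qquad\text{for all }f\in R_d.
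\]
After shrinking $W$, we may assume that every $c_P$ is nonzero. Let $B$ be a maximal $(d-1)$-sparse subset of $W$, and let $H_1,\dots,H_s$ be the cover of $W$ given by Lemma \ref{lem:tight} in degree $d-1$. Each $H_i$ contains at most $d\dim H_i+1$ points of $W$ and exactly $(d-1)\dim H_i+1$ points of $B$. Hence
\begin{equation}\label{eq:count}
|W\setminus B|\leq\sum_i\dim H_i\leq\dim\Spn W .
\end{equation}
So $W\setminus B$ has too few points to span $\Spn W$, and some linear form $\ell$ vanishes on $W\setminus B$ but not on all of $W$. Taking $f=\ell g$ gives the nontrivial relation
\[
\sum_{P\in B}c_P\,\ell(P)\,g(P)=0\qquad\text{for all }g\in R_{d-1}.
\]
This contradicts the inductive hypothesis for $B$.
\end{proof}

\begin{remark}
The bound $|W\setminus B|\leq\dim\Spn W$ is a special case of \cite[Proposition 2.5]{NT}, where it is combined with matroid partition in order to treat fat points. Multiplying by $\ell$ is the classical residuation step. What we observe is that for reduced points these two steps already suffice, so no partition theorem is needed.
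\end{remark}

\section{Unexpected Hypersurfaces}\label{sec:unexpected}

We recall \cite[Definitions 5.2 and 5.7]{Trok}, for multiplicity $d-1$ along a generic subspace of codimension $2$, in the notation of Section \ref{sec:notation}.

\begin{defn}\label{def:very}
The set $Z$ admits \emph{unexpected hypersurfaces} in degree $d$ if
\[
r_d(Z)<\min\{\dim U,\,h_d(Z)\}.
\]
It admits \emph{very unexpected hypersurfaces} in degree $d$ if some $W\subseteq Z$ satisfies
\begin{enumerate}[(I)]
\item $r_d(W)=r_d(Z)$, that is, $U\cap I(W)=U\cap I(Z)$;
\item $|W\cap X|\leq r_d(X)$ for every irreducible subvariety $X\subseteq\PP^n$;
\item $r_d(W)<h_d(W)$.
\end{enumerate}
For $d\leq0$ we read $I(Q)^{d-1}$ as $R$. Then $r_d=h_d$, and neither kind of hypersurface occurs.
\end{defn}

The next lemma evaluates the right side of (II). For linear $X$ it is \cite[Proposition 5.5]{Trok}, and in general it takes the place of the base locus analysis in \cite[Propositions 5.12, 5.14 and 5.18]{Trok}. We use leading exponents, as in \cite{KK}, to imitate the familiar proof that the $d$-fold sumset of $k+1$ integers has at least $dk+1$ elements.

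\begin{lemma}\label{lem:variety}
If $X\subseteq\PP^n$ is irreducible and $k=\dim\Spn X$, then $r_d(X)=dk+1$. In particular $\dim U=nd+1$, and $W$ satisfies {\rm(II)} if and only if it is $d$-sparse.
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so let $k\geq1$ and $A=R/I(X)$. A general pair $x,y$ extends to a basis $x=v_0,v_1,\dots,v_k=y$ of $A_1$. The image of $U$ in $A_d$ is spanned by the products $x^{d-1-j}y^jv_i$. Since $yv_0=xv_k$, those with $i=0$ and $j\geq1$ are repetitions. What remains is the list
\begin{equation}\label{eq:list}
x^d,\qquad x^{d-1-j}y^jv_i\quad(0\leq j\leq d-1,\ 1\leq i\leq k),
\end{equation}
so $r_d(X)\leq dk+1$. As $r_d(X)$ is the largest rank over all pairs, it is enough to find one basis for which \eqref{eq:list} is linearly independent.

Choose a smooth point of $X$, dehomogenize there, and expand the forms of $A$ as power series in local parameters. Since $X$ is irreducible, a nonzero form $f$ has a nonzero expansion. Let $\nu(f)$ be its lexicographically least exponent. Then $\nu(fg)=\nu(f)+\nu(g)$, and forms of one degree with distinct values of $\nu$ are independent. Gaussian elimination gives a basis of $A_1$ with $\nu(v_0)<\dots<\nu(v_k)$. Put $x=v_0$ and $y=v_k$. Then $\nu$ increases strictly along \eqref{eq:list}, ordered first by $j$ and then by $i$, because each term is obtained from the preceding one by replacing a factor $v_{i-1}$ with $v_i$. So the list is independent.

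Taking $X=\PP^n$ gives $\dim U$. Condition (II) for linear $X$ is $d$-sparsity, and this implies (II) for all $X$ because $W\cap X\subseteq W\cap\Spn X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d=0$ both sides vanish, as $a_1\geq0$ and $\Exc(Z,0)=1$. Let $d\geq1$. By Proposition \ref{prop:duality}, we must show that $r_d(Z)\leq\Exc(Z,d)$, with strict inequality exactly when some $W\subseteq Z$ satisfies (I)--(III).

Choose $B_0\subseteq Z$ imposing independent conditions on $U$, with $|B_0|=r_d(Z)$. For every linear subspace $H$, Lemma \ref{lem:variety} gives
\[
|B_0\cap H|=r_d(B_0\cap H)\leq r_d(H)=d\dim H+1 .
\]
So $B_0$ lies in a maximal $d$-sparse subset $B$ of $Z$. By Lemma \ref{lem:tight} and Proposition \ref{prop:segre},
\[
r_d(B)=r_d(Z)=|B_0|\ \leq\ |B|=\Exc(Z,d)=h_d(B).
\]
This is the required inequality. If it is strict, then $W=B$ satisfies (I)--(III).

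Conversely, suppose $W$ satisfies (I)--(III). Then $W$ is $d$-sparse, so it lies in a maximal $d$-sparse subset of $Z$, and
\[
r_d(Z)=r_d(W)<h_d(W)\leq|W|\leq\Exc(Z,d).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
All three conditions fail for $d\leq0$, so let $d\geq1$. Put $\mu=(|Z|-1)/n$. The hypothesis says that $|Z\cap H|\leq\mu\dim H+1$ for every linear subspace $H$. With $B$ and $H_1,\dots,H_s$ as in Lemma \ref{lem:tight},
\[
|Z|-|B|\leq(\mu-d)\sum_i\dim H_i\leq\max\{0,(\mu-d)n\}=\max\{0,|Z|-nd-1\}.
\]
Thus $|B|\geq\min\{nd+1,|Z|\}$. On the other hand, $|B|\leq nd+1$ and $|B|=h_d(B)\leq h_d(Z)\leq|Z|$. Therefore
\[
\Exc(Z,d)=\min\{nd+1,h_d(Z)\}=\min\{nd+1,|Z|\}.
\]
We have seen that (a) means $r_d(Z)<\Exc(Z,d)$, so the first equality shows that (a) and (b) are equivalent. By the second equality and $\sum_ia_i=|Z|-1$, Theorem \ref{thm:main} turns (a) into
\[
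\sum_i\max\{0,d-a_i\}>\max\Big\{0,\sum_i(d-a_i)\Big\}.
\]
This holds exactly when the numbers $d-a_i$ include both a positive and a negative one, which is (c).
\end{proof}

\subsection{Reflection Groups and an Example}

Uncrossing also gives \cite[Proposition 5.36]{Trok}. As in Trok's proof, we use that a subspace of positive dimension meets every reflecting hyperplane.

\begin{prop}
Let $G\subseteq\mathrm{GL}(V)$ act irreducibly on $V$ and be generated by elements that each fix a hyperplane pointwise. If $G$ preserves $Z$, then $Z$ satisfies \eqref{eq:even}, so Theorem \ref{thm:even} applies to it.
\end{prop}

\begin{proof}
Let $\mu=(|Z|-1)/n$ and $\varphi(H)=|Z\cap H|-\mu\dim H-1$. Suppose the maximum of $\varphi$ over linear subspaces is positive, and let $H$ be a maximizer of largest dimension. Then $H$ is not a point. So for each generator $g$ it meets the fixed hyperplane of $g$, and $H\cap gH\neq\emptyset$. Counting as in Lemma \ref{lem:tight} gives
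\[
\varphi(H+gH)+\varphi(H\cap gH)\geq\varphi(H)+\varphi(gH)=2\varphi(H).
\]
Hence $H+gH$ is a maximizer too, and $gH=H$. Irreducibility now forces $H=\PP^n$, but $\varphi(\PP^n)=0$.
\end{proof}

\begin{example}\label{ex:B3}
Let $Z\subseteq\PP^2_{\mathbb C}$ consist of the nine points $e_i$ and $e_i\pm e_j$ of the root system $B_3$. The dual arrangement is free with exponents $(1,3,5)$ \cite{OT}, so the splitting type is $(3,5)$. No five of the points are collinear, so $Z$ is $4$-sparse and $\Exc(Z,4)=9$. For $d=4$ the inequality of Theorem \ref{thm:main} reads $1>0$. It detects the unexpected quartic of \cite{DIV}.
\end{example}

\end{document}
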